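\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\begin{document}
\title[Critical limits of heat kernel measures]{A Disproof of Pickrell's Critical Limit Conjecture for Heat Kernel Measures on Loop Groups}
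\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Malliavin (1990), Driver and Lohrenz (1996) and Inahama (2001) developed the heat kernel measures associated with the $H^s$ metrics, $s>1/2$, on the loop group of a compact Lie group. The construction breaks down at the conformally natural exponent $s=1/2$. Pickrell (2007) conjectured that, as $s\downarrow1/2$, these measures converge on the hyperfunction completion of the loop group to the Kac--Moody measure of level $l=1/(2t)$. We disprove this for every compact simply connected simple group and every time $t>0$. Limit points exist, but none of them has a positive level. The main step is to show that, for $s$ close to $1/2$, the finite dimensional groups which define the heat kernel measure have positive Ricci curvature. This gives a Cameron--Martin inequality with the Gaussian constant, which passes to the critical limit. It also answers, for these $s$, Pickrell's question on asymptotic invariance as $t\to\infty$.
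\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec.1}

Let $K$ be a compact, connected, simply connected Lie group with simple Lie algebra $\fk$. Fix an $\Ad_K$-invariant inner product on $\fk$ and an orthonormal basis $\cB$. [We realize $K$ inside some $SU(D)$. Its complexification $G$ is then a closed subgroup of $SL(D,\C)$ which is stable under adjoints, and $\fg$ denotes the Lie algebra of $G$.] Points of the unit circle $S^1$ are written $z=e^{i\theta}$, and $LK=C(S^1,K)$ has the uniform topology.

\begin{notation}[Sobolev metrics]\label{not.1.1}
For $s\ge1/2$, $m>0$ and $\xi=\sum_n\hat\xi(n)e^{in\theta}\in C^\infty(S^1,\fk)$, let
\[
\|\xi\|_s^2:=\sum_{n\in\Z}(m^2+n^2)^s|\hat\xi(n)|^2 .
\]
For a smooth loop $h\in LK$, let
\[
\ell_s(h):=\inf\int_0^1\|h_u^{-1}\partial_uh_u\|_s\,du,
\]
the infimum being over smooth homotopies from $h_0=I$ to $h_1=h$.
\end{notation}

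\begin{definition}[Heat kernel measure]\label{def.1.2}
Let $s>1/2$ and $\Gamma(\theta):=\sum_{n}(m^2+n^2)^{-s}e^{in\theta}$. For a finite set $V\subset S^1$, define an operator on $K^V$ by
\[
\Delta_V:=\sum_{\theta,\theta'\in V}\Gamma(\theta-\theta')\sum_{\xi\in\cB}\xi^{(\theta)}\xi^{(\theta')},
\]
where $\xi^{(\theta)}$ is the left invariant vector field $\xi$ acting on the variable labelled $\theta$. The \textbf{heat kernel measure} $\nu_t^{s,m}$ is the probability measure on $LK$ such that
\[
\int F(g|_V)\,d\nu_t^{s,m}(g)=\bigl(e^{t\Delta_V/2}F\bigr)(I)
\]
for all finite $V$ and all $F\in C(K^V)$.
\end{definition}

For the existence of these measures see \cite{Mal,DL,In1} and \cite[Section 4]{Pi3}. The exponent of greatest geometric interest is the one that the definition excludes. At $s=1/2$ the homogeneous version of the metric is M\"obius invariant, makes the based loop group a K\"ahler manifold, and gives rise to the Kac--Moody central extension \cite{PS,Fr}. However $\Gamma(0)\to\infty$ as $s\downarrow1/2$, and the values of the random loop at distinct points become independent and Haar distributed; see Inahama \cite{In2} and Fang \cite{Fa}. A useful limit must therefore be described by something other than point values.

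Pickrell proposed using the Birkhoff factorization $g=g_-g_0g_+$. Here $g_0\in G$, while $g_-$ and $g_+$ are holomorphic outside and inside the circle. Dropping the requirement that $g_\pm$ have boundary values produces the big cell $\Sigma$ of the \emph{hyperfunction completion} of the loop group. For each level $l\ge0$, Pickrell constructed a probability measure $\mu_l$ on this completion \cite{Pi1}, \cite[Section 5]{Pi3}. Informally,
\begin{equation}\label{e.1.1}
d\mu_l(g)=\text{``}\frac1Z|\sigma_0(g)|^{2l}\,\mathcal Dg\text{''},
\end{equation}
where $\sigma_0$ is a root of the Toeplitz determinant of $g$ and $\mathcal Dg$ stands for a Haar measure on $LK$. A recent construction of unitarising measures for Kac--Moody algebras is due to Baverez \cite{Ba}. The central conjecture of \cite{Pi3} is the following.

\begin{conjecture}[Pickrell]\label{con.1.3}
As $s\downarrow1/2$, the heat kernel measures at time $t$ converge on the hyperfunction completion to the measure of level $l=1/(2t)$.
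\end{conjecture}

The aim of this paper is to show that Conjecture \ref{con.1.3} is false for every $K$ and every $t>0$. It cannot be repaired by passing to a subsequence, by letting $m\downarrow0$, or by replacing $1/(2t)$ with another positive function of $t$. [In particular the normalizations of the metric and of the level play no role.] We also show that limit points do exist and are quasi-invariant, with Gaussian bounds in terms of the $H^{1/2}$ distance. We do not prove that the limit point is unique, and we do not decide whether it can coincide with the invariant measure $\mu_0$.

Quasi-invariance of $\nu_t^{s,m}$ for a fixed $s$ is due to Driver \cite{Dr} when $s=1$ and to Inahama \cite{In1} for general $s>1/2$. What is needed here is an estimate that is uniform as $s\downarrow1/2$. The Ricci curvature of loop groups was computed by Freed \cite{Fr}, who found it to be positive for the K\"ahler metric. Lower Ricci bounds were applied to heat kernel measures by Driver and Lohrenz \cite{DL}, and to the limit of their finite dimensional distributions by Fang \cite{Fa}. We prove positivity directly on the groups $K^V$, for equally spaced $V$ and $s$ slightly above $1/2$, and then apply Wang's Harnack inequality \cite{Wa}. The method of obtaining quasi-invariance from Harnack inequalities on finite dimensional approximations is that of Driver and Gordina \cite{DG}. The idea of controlling the Birkhoff factors by means of a copy of $SU(2)$ inside $LK$ comes from Pickrell's construction of $\mu_0$ \cite{Pi1,Pi2}.

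\subsection{Guide to the reader}

Section \ref{sec.2} contains the precise definitions and the following results.

\begin{enumerate}
\item Theorem \ref{thm.main} is the disproof of Conjecture \ref{con.1.3}.
\item Theorem \ref{thm.CM} is the uniform Cameron--Martin inequality.
\item Theorem \ref{thm.law} compares the law of one Taylor coefficient of $g_-$ with the area measure on the Riemann sphere. Theorem \ref{thm.main} is deduced from it in Subsection \ref{sec.2.3}.
\item Theorem \ref{thm.lim} gives the existence and quasi-invariance of limit points.
\end{enumerate}

Section \ref{sec.3} explains the mechanism informally. Theorem \ref{thm.CM} is proved in Section \ref{sec.4}, and Theorems \ref{thm.law} and \ref{thm.lim} are proved in Section \ref{sec.5}. Appendix \ref{sec.A} contains the algebraic facts about Birkhoff factorization that we use.

\section{Formulation and statement of the theorems}\label{sec.2}

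\subsection{The framework}\label{sec.2.1}

\begin{definition}[The big cell]\label{def.2.1}
Let $\Sigma$ be the set of triples $(g_-,g_0,g_+)$, where $g_0\in G$ and
\[
g_-:\{1<|z|\le\infty\}\to G,\qquad g_+:\{|z|<1\}\to G
\]
are holomorphic with $g_-(\infty)=g_+(0)=I$. With the topology of locally uniform convergence, $\Sigma$ is a Polish space.
\end{definition}

For $g\in LK$, let $T_g$ be the Toeplitz operator with symbol $g$ on the Hardy space $H^2(S^1,\C^D)$, and let
\[
\cU:=\{g\in LK:T_g\text{ is invertible}\}.
\]
This is an open neighbourhood of $I$. By Birkhoff's theorem \cite[Chapter 8]{PS}, a smooth $g\in\cU$ has a unique factorization $g=g_-g_0g_+$ with $(g_-,g_0,g_+)\in\Sigma$ and $g_\pm$ smooth up to the circle. Applying $T_g$ column by column gives
\[
(g_0g_+)^{-1}=T_g^{-1}I\qquad\text{and}\qquad g_-=g\cdot T_g^{-1}I .
\]
The right hand sides depend continuously on $g\in\cU$ as elements of $L^2(S^1)$. Since smooth loops are dense and $G$ is closed in the space of matrices, the factorization extends to a continuous map $\cU\to\Sigma$. We use this map to regard functions on $\Sigma$ as functions on $\cU$, and measures on $\cU$ as measures on $\Sigma$.

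\begin{notation}[The coordinate $\zeta$]\label{not.2.2}
Fix a maximal torus of $K$ and a system of positive roots, with highest root $\alpha$. Choose root vectors $e_\alpha$ and $e_{-\alpha}=e_\alpha^*$ which generate a standard $\mathfrak{sl}_2$-triple. For $x\in\fg$, let $\varepsilon(x)$ be the coefficient of $e_\alpha$ in the root decomposition of $x$. Define continuous functions $X:\Sigma\to\fg$ and $\zeta:\Sigma\to\C$ by
\[
g_-(z)=I+Xz^{-1}+O(z^{-2}),\qquad \zeta:=\varepsilon(X).
\]
\end{notation}

\begin{notation}[The Riemann sphere]\label{not.2.3}
The entries of $k\in SU(2)$ are always denoted by $a,b,c,d$, and $k$ acts on $\C\cup\{\infty\}$ as follows:
\[
k=\mat abcd,\qquad k\cdot\zeta:=\frac{c+d\zeta}{a+b\zeta}.
\]
The invariant probability measure is $d\omega(\zeta)=\pi^{-1}(1+|\zeta|^2)^{-2}d^2\zeta$. Note that $\omega(|\zeta|>R)=(1+R^2)^{-1}$.
\end{notation}

We need only a small part of the covariance property expressed by Eq.\ \eqref{e.1.1}.

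\begin{definition}[Level]\label{def.level}
A probability measure $\mu$ on $\Sigma$ \textbf{has level} $l\ge0$ if
\begin{equation}\label{e.level}
\int f(\zeta)\,d\mu=\int f(k\cdot\zeta)\,|a+b\zeta|^{2l}\,d\mu
\end{equation}
for all $k\in SU(2)$ and all continuous $f$ on the sphere which vanish near $\infty$ and near $k\cdot\infty$.
\end{definition}

Pickrell's measure $\mu_l$ has level $l$ in this sense, as is recalled in Subsection \ref{sec.A.2}. No uniqueness statement about such measures will be used. The following standard computation determines the law of $\zeta$.

\begin{lemma}\label{lem.level}
If $\mu$ has level $l$, then $\mu(|\zeta|>R)=(1+R^2)^{-(1+l)}$ for all $R\ge0$.
\end{lemma}

\begin{proof}
Unitarity of $k$ gives $(1+|k\cdot\zeta|^2)\,|a+b\zeta|^2=1+|\zeta|^2$. Replace $f(\zeta)$ by $f(\zeta)(1+|\zeta|^2)^l$ in Eq.\ \eqref{e.level}. This shows that the Radon measure $(1+|\zeta|^2)^l\,d(\zeta_*\mu)$ on $\C$ agrees with each of its rotated copies on their common domain. These copies therefore patch together to a finite invariant measure on the sphere, which must be a multiple of $\omega$. Hence $d(\zeta_*\mu)$ is proportional to $(1+|\zeta|^2)^{-l}d\omega$. The result follows because $(1+|\zeta|^2)^{-1}$ is uniformly distributed on $(0,1)$ under $\omega$.
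\end{proof}

\subsection{Statement of the theorems}\label{sec.2.2}

\begin{notation}\label{not.2.6}
Let $s_0:=\frac12+\frac1{240}$. Fix arbitrary $M,t_0>0$ and set
\[
\cN:=\{\nu_t^{s,m}:\ 1/2<s\le s_0,\ 0<m\le M,\ t\ge t_0\}.
\]
For $0\le x\le1$, let $\Phi(x):=\sqrt{2\log(1/x)}\in[0,\infty]$. An inequality $|\Phi(x)-\Phi(y)|\le C$ is understood to hold when $x=y=0$.
\end{notation}

By Theorem \ref{thm.law} below, the members of $\cN$ are carried by $\cU$, and so they are probability measures on $\Sigma$.

\begin{theorem}[Failure of the conjecture]\label{thm.main}
No measure of level $l>0$ belongs to the weak closure of $\cN$. More precisely, if $\mu$ has level $l>0$, then $\zeta_*\mu$ is not a weak limit of measures $\zeta_*\nu$ with $\nu\in\cN$.
\end{theorem}

Since $M$ and $t_0$ are arbitrary, this disproves Conjecture \ref{con.1.3}, together with the variants mentioned after it. The analytic input is the next theorem.

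\begin{theorem}[Cameron--Martin inequality]\label{thm.CM}
Let $1/2<s\le s_0$, let $m,t>0$, and put $\nu=\nu_t^{s,m}$. For every smooth $h\in LK$, every $p>1$ and every bounded Borel function $F\ge0$ on $LK$,
\begin{equation}\label{e.CM}
\Bigl(\int F(hg)\,d\nu(g)\Bigr)^p\le\exp\Bigl(\frac{p\,\ell_s(h)^2}{2(p-1)t}\Bigr)\int F^p\,d\nu .
\end{equation}
Consequently the law of $hg$ has a density $J_h$ with respect to $\nu$, and
\begin{align}
\|J_h\|_{L^r(\nu)}&\le\exp\bigl((r-1)\ell_s(h)^2/(2t)\bigr)&&\text{for }1<r<\infty,\label{e.Lp}\\
|\Phi(\nu(hA))-\Phi(\nu(A))|&\le\ell_s(h)/\sqrt t&&\text{for Borel }A\subset LK.\label{e.sets}
\end{align}
The same statements hold for right translation by $h$.
\end{theorem}

M.-P.\ and P.\ Malliavin \cite{MM} showed that Wiener measure on $LK$ is asymptotically invariant as its variance tends to infinity. Pickrell asked whether the same holds for heat kernel measures \cite[Section 3]{Pi3}. For loop groups with $s\le s_0$, it does.

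\begin{corollary}\label{cor.asym}
For each smooth $h$ and each $r<\infty$, we have $\|J_h-1\|_{L^r(\nu_t^{s,m})}\to0$ as $t\to\infty$, uniformly in $1/2<s\le s_0$ and $0<m\le M$.
\end{corollary}

\begin{proof}
The numbers $\ell_s(h)$ are bounded over this range of $s$ and $m$. By Eq.\ \eqref{e.Lp},
\[
\|J_h-1\|_2^2=\|J_h\|_2^2-1\le e^{\ell_s(h)^2/t}-1 ,
\]
and every $L^r$ norm of $J_h$ stays bounded as $t\to\infty$. H\"older's inequality finishes the proof.
\end{proof}

\begin{theorem}[The law of $\zeta$]\label{thm.law}
Every $\nu=\nu_t^{s,m}\in\cN$ satisfies $\nu(\cU)=1$. Moreover there is a constant $\Lambda=\Lambda(K,M)$ such that, for all Borel sets $A\subset\C$,
\begin{equation}\label{e.law}
\bigl|\Phi(\nu(\zeta\in A))-\Phi(\omega(A))\bigr|\le\Lambda/\sqrt t .
\end{equation}
\end{theorem}

To state the last theorem we describe the left action of a real analytic loop $h\in LK$ on the big cell. Choose $\delta>0$ such that $h$ extends holomorphically to $1\le|z|<1+\delta$. For $x=(g_-,g_0,g_+)$ and $x'=(g_-',g_0',g_+')$ in $\Sigma$, write $x'=hx$ if the two functions
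\begin{equation}\label{e.action}
g_0'g_+'(g_0g_+)^{-1}\ \text{ on }|z|<1,\qquad (g_-')^{-1}hg_-\ \text{ on }1<|z|<1+\delta
\end{equation}
are restrictions of a single holomorphic function on $|z|<1+\delta$. By Liouville's theorem there is at most one such $x'$ for each $x$. [There may be none, as the translate may leave the big cell.]

\begin{theorem}[Critical limits]\label{thm.lim}
The family $\cN$ is tight on $\Sigma$. Suppose that $s_j\downarrow1/2$ and $\nu_t^{s_j,m}\to\nu$ weakly, with $m$ and $t$ fixed, and let $h\in LK$ be real analytic. Then $hx$ is defined for $\nu$-almost every $x$, and its law has a density $J_h$ with respect to $\nu$ which satisfies
\[
\|J_h\|_{L^r(\nu)}\le\exp\bigl((r-1)\ell_{1/2}(h)^2/(2t)\bigr)\qquad\text{for }1<r<\infty .
\]
\end{theorem}

\subsection{Proof of Theorem \ref{thm.main}}\label{sec.2.3}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Suppose that $\mu$ has level $l$, and that $\zeta_*\nu_j\to\zeta_*\mu$ weakly for some $\nu_j\in\cN$. By Lemma \ref{lem.level}, $\mu(|\zeta|=R)=0$ for every $R>0$, and hence
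\[
\nu_j(|\zeta|>R)\longrightarrow(1+R^2)^{-(1+l)} .
\]
Take $A=\{|\zeta|>R\}$ in Eq.\ \eqref{e.law} and let $j\to\infty$. We obtain
\[
\bigl(\sqrt{1+l}-1\bigr)\sqrt{2\log(1+R^2)}\le\Lambda/\sqrt{t_0}\qquad\text{for all }R>0 .
\]
Letting $R\to\infty$ shows that $l=0$. The first assertion of the theorem follows because $\zeta$ is continuous on $\Sigma$.
\end{proof}

\section{Heuristic arguments}\label{sec.3}

Nothing in this section is used in the proofs.

For a loop $g=e^\xi$ with values in a torus, Szeg\H{o}'s theorem says that $-\log|\sigma_0(g)|^2$ is a multiple of $\sum_n|n||\hat\xi(n)|^2$. In that case Eq.\ \eqref{e.1.1} describes exactly the Gaussian measure of the critical metric. For a non-abelian group, $-\log|\sigma_0|^2$ and the squared distance still agree to second order at the identity. Globally they are very different, since $\sigma_0$ vanishes on the complement of the big cell.

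The Riemann sphere is the simplest model of this situation. The analogue of $\mu_l$ has density $(1+l)(1+|\zeta|^2)^{-l}$ with respect to $\omega$, and this vanishes at $\zeta=\infty$. The heat kernel started from $\zeta=0$ vanishes nowhere.

The model alone does not refute the conjecture, because the infinitely many remaining modes could conceivably push the measure away from $\{\sigma_0=0\}$ as $s\downarrow1/2$. We must show that translating the measure by a fixed loop has a cost which stays bounded in this limit. Such a translation shifts the driving noise and also rotates it. The rotation is not orthogonal for the $H^s$ metric, and the net correction is governed by the Ricci tensor. If $\lambda_n$ is the weight which the metric gives to the frequency $n$, then the Ricci curvature at that frequency is a positive multiple of
\[
\sum_k\frac{\lambda_n^2-(\lambda_{n+k}-\lambda_k)^2}{\lambda_k\lambda_{n+k}} .
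\]
At the critical exponent $\lambda_n=\sqrt{m^2+n^2}$, and each term is non-negative by the triangle inequality. Above the critical exponent some terms are negative. We will see that their total is $O((2s-1)|n|)$, while the positive terms contribute at least $|n|+1$.

\section{The Cameron--Martin inequality}\label{sec.4}

\subsection{The finite dimensional groups}\label{sec.4.1}

Fix $N\ge1$, let $V$ be the set of $N$-th roots of unity, and put $q:=2s$. For real $x$, define
\[
S(x):=\sum_{j\in\Z}\bigl(m^2+(x+jN)^2\bigr)^{-s},\qquad \beta(x):=S(x)^{-1/q}.
\]
Both functions are even and $N$-periodic. For $n\in\Z_N:=\Z/N\Z$, let $\lambda_n:=1/S(n)=\beta(n)^q$.

Every $Y\in\fk^V$ has a unique expansion $Y(\theta)=\sum_{n\in\Z_N}\hat Y(n)e^{in\theta}$. We give $K^V$ the left invariant Riemannian metric determined by
\begin{equation}\label{e.metric}
\|Y\|_V^2:=\sum_{n\in\Z_N}\lambda_n|\hat Y(n)|^2 .
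\end{equation}
For $\theta,\theta'\in V$ we have $\Gamma(\theta-\theta')=\sum_{n\in\Z_N}\lambda_n^{-1}e^{in(\theta-\theta')}$. Thus $\Delta_V$ is the sum of the squares of a left invariant orthonormal frame. As $K^V$ is unimodular, $\Delta_V$ is the Laplace--Beltrami operator of this metric.

If $Y=\xi|_V$ for a smooth $\xi$, then $\hat Y(n)=\sum_j\hat\xi(n+jN)$, and the Cauchy--Schwarz inequality gives $\|Y\|_V\le\|\xi\|_s$. The Riemannian distance $d_V$ therefore satisfies
\begin{equation}\label{e.dist}
d_V(I,h|_V)\le\ell_s(h).
\end{equation}

\begin{lemma}[Ricci curvature]\label{lem.ric}
Define $\kappa>0$ by $\sum_{\xi\in\cB}\ad_\xi^2=-\kappa I$. The Ricci tensor of the metric \eqref{e.metric} is
\[
\Ric(Y,Y)=\frac\kappa4\sum_{n\in\Z_N}R_n|\hat Y(n)|^2,\qquad
R_n:=\sum_{k\in\Z_N}\frac{\lambda_n^2-(\lambda_{n+k}-\lambda_k)^2}{\lambda_k\lambda_{n+k}} .
\]
\end{lemma}

\begin{proof}
For a left invariant metric on a unimodular group, with orthonormal basis $\{E_i\}$, one has \cite[Corollary 7.38]{Be}
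\[
\Ric(Y,Y)=-\frac12\sum_i\|[Y,E_i]\|^2-\frac12\operatorname{tr}(\ad_Y^2)+\frac14\sum_{i,j}|\langle[E_i,E_j],Y\rangle|^2 .
\]
The two sums are squared Hilbert--Schmidt norms. They may therefore be computed in the complexified Lie algebra, using the unitary basis $\lambda_k^{-1/2}e^{ik\theta}\xi$ with $k\in\Z_N$ and $\xi\in\cB$. For $y\in\fg$ we have
\[
\sum_{\xi\in\cB}|[y,\xi]|^2=\sum_{\xi,\xi'\in\cB}|\langle[\xi,\xi'],y\rangle|^2=\kappa|y|^2 .
\]
Using also $\lambda_{-k}=\lambda_k$, we find
\begin{align*}
\sum_i\|[Y,E_i]\|^2&=\kappa\sum_n|\hat Y(n)|^2\sum_k\frac{\lambda_{n+k}}{\lambda_k},\\
-\operatorname{tr}(\ad_Y^2)&=\kappa\sum_{\theta\in V}|Y(\theta)|^2=\kappa\sum_n|\hat Y(n)|^2\sum_k1,\\
\sum_{i,j}|\langle[E_i,E_j],Y\rangle|^2&=\kappa\sum_n|\hat Y(n)|^2\sum_k\frac{\lambda_n^2}{\lambda_k\lambda_{n+k}} .
\end{align*}
The substitution $k\mapsto-n-k$ gives $\sum_k\lambda_{n+k}/\lambda_k=\sum_k\lambda_k/\lambda_{n+k}$. Replacing the inner sum in the first line by the average of these two expressions yields the stated formula.
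\end{proof}

\subsection{Positivity of the curvature}\label{sec.4.2}

In this subsection $|k|$ denotes the distance from $k\in\Z_N$ to $0$ in $\Z_N$, so that $\beta(k)=\beta(|k|)$.

\begin{lemma}\label{lem.beta}
For all $n,k\in\Z_N$,
\begin{equation}\label{e.tri}
|\beta(n+k)-\beta(k)|\le\beta(n).
\end{equation}
If moreover $j:=\min(|k|,|n+k|)\ge1$, then
\begin{equation}\label{e.ratio}
\frac{\max(\beta(k),\beta(n+k))}{\min(\beta(k),\beta(n+k))}\le1+\frac{|n|}j .
\end{equation}
\end{lemma}

\begin{proof}
We first show that $\beta(x)$ is non-decreasing on $[0,N/2]$ and that $\beta(x)/x$ is non-increasing on $(0,N/2]$.

The function $(m^2+x^2)^{-s}$ is a positive multiple of $\int_0^\infty v^{s-1}e^{-vm^2}e^{-vx^2}dv$. Hence $S$ is a positive mixture of heat kernels on the circle $\mathbb R/N\Z$. Each of these is non-increasing on $[0,N/2]$, by Jacobi's triple product formula. This proves the first claim.

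For the second, note that
\[
\Bigl|\frac d{dy}(m^2+y^2)^{-s}\Bigr|\le\frac q{|y|}(m^2+y^2)^{-s},
\]
and that $|x+iN|\ge x$ for all integers $i$ when $0<x\le N/2$. Therefore $|S'(x)|\le qS(x)/x$, which gives $\beta'(x)/\beta(x)\le1/x$.

Next we show that $\beta(n+k)\le\beta(n)+\beta(k)$. If $|n+k|\le\max(|n|,|k|)$, this follows from the first claim. Otherwise the second claim gives
\[
\beta(n)+\beta(k)\ge\frac{|n|+|k|}{|n+k|}\,\beta(n+k)\ge\beta(n+k).
\]
As $\beta$ is even, Eq.\ \eqref{e.tri} follows. Finally, by the two claims, the ratio in Eq.\ \eqref{e.ratio} is at most $\max(|k|,|n+k|)/j\le(j+|n|)/j$.
\end{proof}

\begin{proposition}\label{pro.ric}
If $1<q\le5/4$, then for all $N$, all $m>0$ and all $n\in\Z_N$,
\[
R_n\ge|n|+1-120(q-1)|n| .
\]
In particular, $K^V$ has positive Ricci curvature when $1/2<s\le s_0$.
\end{proposition}

\begin{proof}
Since $R_{-n}=R_n$, we may take $0\le n\le N/2$. Let $Q_k$ be the $k$-th term of the sum defining $R_n$. Let $y\le y'$ be the two numbers $\beta(k)$ and $\beta(n+k)$, so that
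\[
Q_k=\frac{\beta(n)^{2q}-(y'^q-y^q)^2}{y^qy'^q}.
\]

\emph{Step 1: the residues $k=0,-1,\dots,-n$.} For these $n+1$ residues we have $|k|\le n$ and $|n+k|\le n$. As $\beta$ is non-decreasing on $[0,N/2]$, it follows that $\beta(n)\ge y'$. Hence
\[
Q_k\ge\frac{y'^{2q}-(y'^q-y^q)^2}{y^qy'^q}=2-\frac{y^q}{y'^q}\ge1 .
\]

\emph{Step 2: the other residues.} Now $j=\min(|k|,|n+k|)\ge1$. Put $\rho=y'/y\ge1$ and $u=1/\rho$. By Eq.\ \eqref{e.tri}, $\beta(n)\ge y'-y$, and so
\begin{equation}\label{e.Q}
-Q_k\le\frac{(\rho^q-1)^2-(\rho-1)^{2q}}{\rho^q}
=\bigl[\rho^q-1+(\rho-1)^q\bigr]\cdot\bigl[1-u^q-(1-u)^q\bigr].
\end{equation}
The second bracket is non-negative, which means that $(\rho-1)^q\le\rho^q-1$. The first bracket is therefore at most $2(\rho^q-1)\le2q\rho^{q-1}(\rho-1)$.

For $0<v\le1$ we have $\log(1/v)\le(1-v)/\sqrt v$, and hence
\[
v-v^q\le(q-1)\,v\log(1/v)\le(q-1)\sqrt{v(1-v)} .
\]
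Applying this with $v=u$ and $v=1-u$ shows that the second bracket in Eq.\ \eqref{e.Q} is at most $2(q-1)\sqrt{u(1-u)}=2(q-1)\sqrt{\rho-1}/\rho$. Since $q\le5/4$, we obtain
\[
-Q_k\le4q(q-1)\rho^{q-2}(\rho-1)^{3/2}\le5(q-1)\min\bigl\{(\rho-1)^{3/2},(\rho-1)^{3/4}\bigr\}.
\]

By Eq.\ \eqref{e.ratio}, $\rho-1\le n/j$. Each value of $j$ arises from at most four residues $k$. Moreover,
\[
\sum_{j\ge1}\min\bigl\{(n/j)^{3/2},(n/j)^{3/4}\bigr\}\le n\int_0^\infty\min\{v^{-3/2},v^{-3/4}\}\,dv=6n .
\]
The residues of Step 2 therefore contribute at least $-120(q-1)n$ to $R_n$, which proves the inequality. If $s\le s_0$, then $q-1\le1/120$ and $R_n\ge1$ for every $n$.
\end{proof}

\subsection{Proof of Theorem \ref{thm.CM}}\label{sec.4.3}

We use the following case of Wang's dimension free Harnack inequality.

\begin{theorem}[Wang \cite{Wa}]\label{thm.wang}
Let $P_t=e^{t\Delta/2}$ be the heat semigroup of a closed connected Riemannian manifold with $\Ric\ge0$ and distance $d$. Then for all bounded Borel $F\ge0$, all $p>1$, all $t>0$ and all points $x,y$,
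\[
(P_tF(x))^p\le\exp\Bigl(\frac{p\,d(x,y)^2}{2(p-1)t}\Bigr)P_t(F^p)(y).
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm.CM}]
Suppose first that $F$ depends only on $g|_V$. By left invariance,
\[
\int F(hg)\,d\nu(g)=(e^{t\Delta_V/2}F)(h|_V).
\]
Thus Eq.\ \eqref{e.CM} follows from Proposition \ref{pro.ric}, Theorem \ref{thm.wang} and Eq.\ \eqref{e.dist}. As $N$ runs through the powers of two, the $\sigma$-algebras generated by $g|_V$ increase and generate the Borel $\sigma$-algebra of $LK$. Any bounded Borel $F\ge0$ is therefore a limit in $L^p(\nu+h_*\nu)$ of non-negative functions of the kind just considered. This proves Eq.\ \eqref{e.CM} in general.

Duality between $L^p$ and $L^r$, with $r=p/(p-1)$, gives the existence of $J_h$ and Eq.\ \eqref{e.Lp}.

To prove Eq.\ \eqref{e.sets}, take $F=1_{hA}$ in Eq.\ \eqref{e.CM}. This gives
\[
\Phi(\nu(hA))^2\le p\,\Phi(\nu(A))^2+\frac p{p-1}\cdot\frac{\ell_s(h)^2}t .
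\]
The infimum of the right side over $p>1$ is $\bigl(\Phi(\nu(A))+\ell_s(h)/\sqrt t\bigr)^2$. Left invariance of the metric gives $\ell_s(h^{-1})=\ell_s(h)$, so the roles of $A$ and $hA$ may be exchanged.

Finally, the heat kernel on $K^V$ is symmetric and left invariant, so $\nu$ is invariant under $g\mapsto g^{-1}$. This turns the statements about left translation by $h^{-1}$ into those about right translation by $h$.
\end{proof}

\section{The distribution of the Birkhoff factors}\label{sec.5}

Throughout this section $\nu\in\cN$.

\subsection{Almost sure factorization}

\begin{lemma}\label{lem.as}
We have $\nu(\cU)=1$.
\end{lemma}

\begin{proof}
The group $LK$ is connected, because $K$ is simply connected. It therefore has a countable dense subset consisting of loops $h=e^{\xi_1}\cdots e^{\xi_r}$ with smooth $\xi_i$. The corresponding open sets $W=h^{-1}\cU$ cover $LK$, so it suffices to show that $\nu(W\setminus\cU)=0$ for each of them.

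Put $h_u:=e^{u\xi_1}\cdots e^{u\xi_r}$ for $u\in\C$. For $g\in W$, the operators $T_{h_ug}$ have continuous invertible symbols and so form an entire family of Fredholm operators. This family is invertible at $u=1$. By the analytic Fredholm theorem, it is invertible outside a discrete set.

Fubini's theorem now shows that $\nu\{g\in W:h_ug\notin\cU\}=0$ for almost every real $u$. For such $u$, Eq.\ \eqref{e.sets} gives $\nu(h_uW\setminus\cU)=0$. Choose a sequence $u_j\to0$ of such values. Since $W$ is open, $W\subset\bigcup_jh_{u_j}W$, and the lemma follows.
\end{proof}

By Theorem \ref{thm.CM}, it follows that for each smooth $h$ the loops $hg$ and $gh$ also lie in $\cU$ almost surely.

\subsection{Proof of Theorem \ref{thm.law}}

In Appendix \ref{sec.A} we define a homomorphism $\iota$ from $SU(2)$ to the polynomial loops in $K$, and show that
\begin{equation}\label{e.equiv}
\zeta(\iota(k)g)=k\cdot\zeta(g)
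\end{equation}
whenever $g\in\cU$, $\iota(k)g\in\cU$ and $a+b\zeta(g)\ne0$.

For the proof of tightness we need Theorem \ref{thm.law} in a slightly more general form. Given $v\in K$ and $w\in\C$ with $|w|<1$, define an automorphism $\tau=\tau_{v,w}$ of $LK$ by
\[
\tau(g):=v\,(g\circ\varphi_w)\,v^{-1},\qquad\varphi_w(z):=\frac{z+\bar w}{1+wz}.
\]
The operators $T_g$ and $T_{g\circ\varphi_w}$ are conjugate under the unitary map $f\mapsto(f\circ\varphi_w)\sqrt{\varphi_w'}$ of the Hardy space. Hence $\tau(\cU)=\cU$.

\begin{proposition}\label{pro.law}
For each $0\le r<1$ there is a constant $\Lambda_r=\Lambda_r(K,M)$ such that, for all $v\in K$, all $|w|\le r$ and all Borel sets $A\subset\C$,
\[
\bigl|\Phi(\nu(\zeta\circ\tau\in A))-\Phi(\omega(A))\bigr|\le\Lambda_r/\sqrt t .
\]
\end{proposition}

\begin{proof}
Let $h_k:=\tau^{-1}(\iota(k))$. Every $k\in SU(2)$ can be written as $e^x$ with $x$ in a fixed bounded subset of $\mathfrak{su}(2)$. Then $u\mapsto h_{e^{ux}}$ is a one parameter subgroup of $LK$, and the $C^1$ norm of its generator is bounded in terms of $K$ and $r$. Since $(m^2+n^2)^s\le1+M^2+n^2$, there is a constant $\Lambda_r$ with $\ell_s(h_k)\le\Lambda_r$ for all $k$.

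For each $\zeta\in\C$, we have $a+b\zeta\neq0$ for Haar almost every $k$. By Fubini's theorem, Lemma \ref{lem.as} and Eq.\ \eqref{e.equiv}, almost every $k$ therefore satisfies
\[
\zeta(\tau(h_kg))=k\cdot\zeta(\tau(g))\qquad\text{for $\nu$-almost every }g .
\]
Let $P(k):=\nu\{g:k\cdot\zeta(\tau(g))\in A\}$. For these $k$ we have $P(k)=\nu\bigl(h_k^{-1}\{\zeta\circ\tau\in A\}\bigr)$, and so Eq.\ \eqref{e.sets} gives
\begin{equation}\label{e.Pk}
\bigl|\Phi(\nu(\zeta\circ\tau\in A))-\Phi(P(k))\bigr|\le\Lambda_r/\sqrt t .
\end{equation}

A Haar distributed $k$ carries any fixed point of the sphere to a point with law $\omega$. Hence $\int P(k)\,dk=\omega(A)$, and each of the sets $\{P\ge\omega(A)\}$ and $\{P\le\omega(A)\}$ has positive Haar measure. Since $\Phi$ is decreasing, applying Eq.\ \eqref{e.Pk} to one $k$ from each set proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.law}]
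Combine Lemma \ref{lem.as} with the case $v=I$, $w=0$ of Proposition \ref{pro.law}.
\end{proof}

\subsection{Proof of Theorem \ref{thm.lim}}

\begin{proof}[Proof of Theorem \ref{thm.lim}]
In Steps 1--3, tightness always means tightness uniformly over $\nu\in\cN$.

\emph{Step 1: the factor $g_-$.} For $|w|<1$, let $\gamma(w):=g_-(1/w)$ and $\Theta(w):=\gamma'(w)\gamma(w)^{-1}\in\fg$. Uniqueness of the factorization gives, first for smooth $g\in\cU$ and then for all $g\in\cU$ by continuity,
\[
(g\circ\varphi_w)_-(z)=\gamma\Bigl(\frac{z^{-1}+w}{1+\bar wz^{-1}}\Bigr)\gamma(w)^{-1}.
\]
Consequently
\[
\zeta(\tau_{v,w}(g))=(1-|w|^2)\,\varepsilon(\Ad_v\Theta(w)).
\]
By Proposition \ref{pro.law}, for $|w|\le r$ and all sufficiently large $R$,
\[
\nu(|\zeta\circ\tau_{v,w}|>R)\le\exp\Bigl(-\tfrac12\bigl(\sqrt{2\log(1+R^2)}-\Lambda_r/\sqrt{t_0}\bigr)^2\Bigr)=R^{-2+o(1)} .
\]
This bound is integrable in $R$. The functionals $\varepsilon\circ\Ad_v$, $v\in K$, span the dual of $\fg$, because the adjoint representation is irreducible. It follows that
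\[
\sup_{\nu\in\cN}\ \sup_{|w|\le r}\int|\Theta(w)|\,d\nu<\infty\qquad\text{for every }r<1 .
\]
By Cauchy's formula on a slightly larger circle, $\int\sup_{|w|\le r}|\Theta(w)|\,d\nu$ is also bounded over $\cN$. Markov's inequality and Montel's theorem now show that $\Theta$ is tight for locally uniform convergence. The solution of $\gamma'=\Theta\gamma$, $\gamma(0)=I$, depends continuously on $\Theta$. Hence $g_-$ is tight.

\emph{Step 2: the factor $g_+$.} Since $g^{-1}=g^*$, we have $T_{g^{-1}}=T_g^*$ and $(g^{-1})_-(z)=g_+(1/\bar z)^*$. As $\nu$ is invariant under inversion, $g_+$ is tight by Step 1.

\emph{Step 3: the factor $g_0$.} Let $\eta(g)$ be the coefficient of $e_{-\alpha}$ in $g_+'(0)$. By the formula in Step 2, $\eta(g)=\overline{\zeta(g^{-1})}$. Thus $\eta$ is tight, and Eq.\ \eqref{e.law} with $A=\{0\}$ shows that $\eta\neq0$ almost surely. Apply Lemma \ref{lem.A}(2) to the element $k$ with $a=d=0$ and $c=-b=1$. We obtain
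\[
\Ad_{g_0}e_\alpha=\eta(g)\bigl[X(g\iota(k))-X(g)\bigr]\qquad\text{almost surely}.
\]
The variable $X(g)$ is tight by Step 1. So is $X(g\iota(k))$, because by Theorem \ref{thm.CM} the law of $g\iota(k)$ has a density which is bounded in $L^2(\nu)$ uniformly over $\cN$. Hence $\Ad_{g_0}e_\alpha$ is tight.

The measure $\nu$ is invariant under conjugation by a constant $v\in K$, and this replaces $g_0$ by $vg_0v^{-1}$. Therefore $\Ad_{g_0}\Ad_{v^{-1}}e_\alpha$ is tight for every $v$. The vectors $\Ad_{v^{-1}}e_\alpha$ span $\fg$, so $\Ad_{g_0}$ is tight in $\operatorname{End}(\fg)$. The map $\Ad:G\to\operatorname{End}(\fg)$ is proper, since its kernel is finite and its image is a closed subgroup of $SL(\fg)$. Hence $g_0$ is tight. This completes the proof that $\cN$ is tight on $\Sigma$.

\emph{Step 4: quasi-invariance of the limit.} Let $Z:=\{(x,x')\in\Sigma\times\Sigma:x'=hx\}$. This set is closed. Indeed, along a convergent sequence in $Z$, the holomorphic functions determined by Eq.\ \eqref{e.action} converge uniformly on each circle $|z|=\rho$ with $1<\rho<1+\delta$. By the maximum principle they converge locally uniformly on $|z|<1+\delta$.

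If $g$ is smooth and both $g$ and $hg$ lie in $\cU$, then their factorizations form a point of $Z$, because the two functions in Eq.\ \eqref{e.action} have the same boundary values on $S^1$. By continuity the same is true for all $g\in\cU\cap h^{-1}\cU$. Thus the law of $(g,hg)$ under $\nu_t^{s_j,m}$ is carried by $Z$.

These laws are tight on $\Sigma\times\Sigma$, by Steps 1--3 and Eq.\ \eqref{e.Lp}. Any subsequential limit is carried by $Z$ and has first marginal $\nu$. Hence $hx$ is defined $\nu$-almost surely, and the limit is the law of $(x,hx)$.

Testing with a fixed smooth homotopy shows that $\limsup_j\ell_{s_j}(h)\le\ell_{1/2}(h)$. For bounded continuous $F\ge0$ on $\Sigma$ we may therefore pass to the limit in Eq.\ \eqref{e.CM}, which gives
\[
\Bigl(\int F(hx)\,d\nu(x)\Bigr)^p\le\exp\Bigl(\frac{p\,\ell_{1/2}(h)^2}{2(p-1)t}\Bigr)\int F^p\,d\nu .
\]
Approximation in $L^p(\nu+h_*\nu)$ extends this to bounded Borel $F\geq 0$, and duality completes the proof.
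\end{proof}

\appendix

\section{A root subgroup of the loop group}\label{sec.A}

The computations in this appendix are standard; compare \cite{Pi1,Pi2}. We include them in order to fix conventions.

\subsection{Transformation of the Birkhoff factors}\label{sec.A.1}

Let $\jmath:SL(2,\C)\to G$ be the homomorphism whose differential sends $\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ to $e_{-\alpha}$ and $\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$ to $e_\alpha$. Define
\[
\iota\mat abcd(z):=\jmath\mat a{bz}{cz^{-1}}d .
\]
Then $\iota$ is a homomorphism, and it maps $SU(2)$ into $LK$. It sends upper triangular matrices to loops which extend holomorphically to the disc, and
\[
\iota\mat10c1=\exp(cz^{-1}e_\alpha),\qquad\iota\mat1b01=\exp(bze_{-\alpha}).
\]
Recall that $\eta(g)$ is the coefficient of $e_{-\alpha}$ in $g_+'(0)$.

\begin{lemma}\label{lem.A}
Let $g\in\cU$ and $k\in SU(2)$.
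\begin{enumerate}
\item If $\iota(k)g\in\cU$ and $a+b\zeta(g)\ne0$, then $\zeta(\iota(k)g)=k\cdot\zeta(g)$.
\item If $g\iota(k)\in\cU$ and $a+c\eta(g)\ne0$, then
\[
X(g\iota(k))=X(g)+\frac c{a+c\eta(g)}\Ad_{g_0}e_\alpha .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The hypotheses are open conditions and both sides are continuous in $g$, so we may assume that $g$ is smooth.

Let $\fn_-$ be the sum of the negative root spaces. Let $\fu$ be the space of $\fg$-valued series $\sum_{n\ge0}x_nz^{-n}$, convergent near $\infty$, with $x_0\in\fn_-$ and $\varepsilon(x_1)=0$. Since $\alpha$ is the highest root,
\[
[e_{-\alpha},\fn_-]=0,\qquad[e_{-\alpha},\ker\varepsilon]\subset\fn_-,\qquad\varepsilon([\fn_-,\fg])=0 .
\]
These relations show that $\fu$ is stable under $\ad(ze_{-\alpha})$ and $\ad(z^{-1}e_\alpha)$, and hence under $\Ad_{\iota(k)}$. The last relation also shows that $\varepsilon\circ\Ad_{e^x}=\varepsilon$ for $x\in\fn_-$.

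(1) Write $\zeta=\zeta(g)$ and $g_-=u\exp(\zeta z^{-1}e_\alpha)$. Then $\log u\in\fu$ near $\infty$. Hence $\tilde u:=\iota(k)u\iota(k)^{-1}$ has the form $\exp(\sum_{n\geq0}x_nz^{-n})$ near $\infty$, with exponent in $\fu$. In particular $\tilde u$ is holomorphic on $1<|z|\le\infty$.

Put $\zeta'=k\cdot\zeta$. Then
\[
k\mat10\zeta1=\mat10{\zeta'}1\mat{a+b\zeta}b0{(a+b\zeta)^{-1}} .
\]
So $\iota(k)g$ equals $\tilde u\exp(\zeta'z^{-1}e_\alpha)$ times a loop which extends holomorphically to the disc. Normalizing at $\infty$ gives
\[
(\iota(k)g)_-=\tilde u\exp(\zeta'z^{-1}e_\alpha)\,e^{-x_0}.
\]
The coefficient of $z^{-1}$ in this expression is
\[
\int_0^1\Ad_{e^{vx_0}}x_1\,dv+\zeta'\Ad_{e^{x_0}}e_\alpha ,
\]
and applying $\varepsilon$ to it gives $\zeta'$.

(2) Write $\eta=\eta(g)$ and $g_+=\exp(\eta ze_{-\alpha})u$. The argument above, with $z$ and $z^{-1}$ interchanged and the signs of the roots reversed, shows that $\iota(k)^{-1}u\iota(k)$ is holomorphic in the disc. Put $c'=c/(a+c\eta)$. Then
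\[
\mat1\eta01k=\mat10{c'}1\mat{a+c\eta}{b+d\eta}0{(a+c\eta)^{-1}} .
\]
So $g\iota(k)$ equals $g_-g_0\exp(c'z^{-1}e_\alpha)$ times a loop which extends holomorphically to the disc. Therefore $(g\iota(k))_-=g_-\exp(c'z^{-1}\Ad_{g_0}e_\alpha)$, which gives the stated formula.
\end{proof}

\subsection{The level of Pickrell's measures}\label{sec.A.2}

We recall the defining property of $\mu_l$ from \cite{Pi1} and \cite[Section 5]{Pi3}. The hyperfunction completion carries a holomorphic line bundle $\mathcal L$ which extends the basic Kac--Moody extension. The dual bundle has the section
\[
\sigma_0(\hat g)=\langle\hat gv_0,v_0\rangle ,
\]
where $v_0$ is a unit highest weight vector of the basic representation, and $\Sigma=\{\sigma_0\ne0\}$. For each $l\ge0$ there is a measure with values in $|\mathcal L|^{2l}$ which is invariant under translation by real analytic loops in $K$, and whose pairing with $|\sigma_0|^{2l}$ is a probability measure carried by $\Sigma$. This probability measure is $\mu_l$.

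The vectors $v_0$ and $v_1:=(z^{-1}e_\alpha)v_0$ form the standard orthonormal basis of a two dimensional representation of $\iota(SU(2))$. Put $\sigma_1(\hat g):=\langle\hat gv_0,v_1\rangle$. By unitarity,
\[
\sigma_0(\iota(k)\hat g)=a\sigma_0(\hat g)+b\sigma_1(\hat g),\qquad
\sigma_1(\iota(k)\hat g)=c\sigma_0(\hat g)+d\sigma_1(\hat g).
\]
Over $\Sigma$ we have
\[
\hat gv_0=\sigma_0(\hat g)\bigl(v_0+(Xz^{-1})v_0+\text{terms of higher energy}\bigr),
\]
so that $\sigma_1=\zeta\sigma_0$ there.

Now let $l>0$ and let $f$ be as in Definition \ref{def.level}. Consider the integrand $f(\sigma_1/\sigma_0)|\sigma_0|^{2l}$, taken to be zero where $\sigma_0=0$. Its translate by $\iota(k)$ equals
\[
f(k\cdot\zeta)\,|a+b\zeta|^{2l}\,|\sigma_0|^{2l}
\]
on $\Sigma$, and it vanishes off $\Sigma$ because $f(k\cdot\infty)=0$. Invariance of the bundle valued measure therefore gives Eq.\ \eqref{e.level} for $\mu_l$. For $l=0$, the same equation follows directly from the invariance of $\mu_0$.

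\begin{thebibliography}{99}

\bibitem{Ba} G. Baverez, \emph{Unitarising measures for Kac--Moody algebras}, arXiv:2602.06094 (2026).

\bibitem{Be} A. L. Besse, \emph{Einstein manifolds}, Springer, Berlin, 1987.

\bibitem{Dr} B. K. Driver, \emph{Integration by parts and quasi-invariance for heat kernel measures on loop groups}, J. Funct. Anal. \textbf{149} (1997), 470--547.

\bibitem{DG} B. K. Driver and M. Gordina, \emph{Integrated Harnack inequalities on Lie groups}, J. Differential Geom. \textbf{83} (2009), 501--550.

\bibitem{DL} B. K. Driver and T. Lohrenz, \emph{Logarithmic Sobolev inequalities for pinned loop groups}, J. Funct. Anal. \textbf{140} (1996), 381--448.

\bibitem{Fa} S. Fang, \emph{On the behaviour of metrics $H_s$ on loop groups}, Theory Stoch. Process. \textbf{16(32)} (2010), no.~1, 39--43.

\bibitem{Fr} D. S. Freed, \emph{The geometry of loop groups}, J. Differential Geom. \textbf{28} (1988), 223--276.

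\bibitem{In1} Y. Inahama, \emph{Logarithmic Sobolev inequality on free loop groups for heat kernel measures associated with the general Sobolev spaces}, J. Funct. Anal. \textbf{179} (2001), 170--213.

\bibitem{In2} Y. Inahama, \emph{Convergence of finite dimensional distributions of heat kernel measures on loop groups}, J. Funct. Anal. \textbf{198} (2003), 311--340.

\bibitem{MM} M.-P. Malliavin and P. Malliavin, \emph{Integration on loop groups III. Asymptotic Peter--Weyl orthogonality}, J. Funct. Anal. \textbf{108} (1992), 13--46.

\bibitem{Mal} P. Malliavin, \emph{Hypoellipticity in infinite dimensions}, in: Diffusion processes and related problems in analysis, Vol.~I, Progr. Probab. \textbf{22}, Birkh\"auser, Boston, 1990, 17--31.

\bibitem{Pi1} D. Pickrell, \emph{Invariant measures for unitary groups associated to Kac--Moody Lie algebras}, Mem. Amer. Math. Soc. \textbf{146} (2000), no.~693.

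\bibitem{Pi2} D. Pickrell, \emph{An invariant measure for the loop space of a simply connected compact symmetric space}, J. Funct. Anal. \textbf{234} (2006), 321--363.

\bibitem{Pi3} D. Pickrell, \emph{Heat kernel measures and critical limits}, in: Developments and trends in infinite-dimensional Lie theory, Progr. Math. \textbf{288}, Birkh\"auser, 2011, 393--415; arXiv:0711.0410.

\bibitem{PS} A. Pressley and G. Segal, \emph{Loop groups}, Oxford University Press, 1986.

\bibitem{Wa} F.-Y. Wang, \emph{Logarithmic Sobolev inequalities on noncompact Riemannian manifolds}, Probab. Theory Related Fields \textbf{109} (1997), 417--424.

\end{thebibliography}
\end{document}
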